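\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}

\title[A short proof for the time-inhomogeneous $N$-BBM]{A short proof of the second-order asymptotics of the time-inhomogeneous $N$-particle branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Legrand and Maillard determined, to second order, the maximum at time $T$ of a branching Brownian motion with slowly varying diffusivity in which only the $N$ highest particles are kept. They found three regimes, separated by the scale $\log N\approx T^{1/3}$. We give a short proof of their theorem which treats the three regimes at once. It applies It\^o's formula to one sum and one product over the particles of the $N$-particle system itself, and needs no coupling, auxiliary branching process or second moment estimate. It also gives convergence in $L^1$, and holds for every positive $\cC^1$ diffusivity.
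\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The time-inhomogeneous $N$-BBM}
Fix a time horizon $T>0$, an integer $N$ and a function $\gs:[0,1]\to(0,\infty)$. Particles move on $\R$ as independent Brownian motions with infinitesimal variance $\gs^2(t/T)$ at time $t$. Each particle is replaced at rate $\beta$ by a random number $\xi\geq2$ of particles at its position. We assume $\bbE[\xi^2]<\infty$ and use the normalization
\[
\beta\,\bbE[\xi-1]=\tfrac12 .
\]
After each branching event, all but the $N$ highest particles are removed. This is the \emph{$N$-particle branching Brownian motion} ($N$-BBM). We write $\cX_t$ for the counting measure of its particles at time $t$, and $\max(\cX_t)$ for the highest position. Initial configurations are always non-empty and have at most $N$ particles.

For constant $\gs$, Brunet and Derrida~\cite{BD97} predicted that selection lowers the speed of such systems by a term of order $(\log N)^{-2}$. B\'erard and Gou\'er\'e~\cite{BG10} proved this for branching random walks, and Maillard~\cite{Mai16} obtained much finer results for the $N$-BBM. Legrand and Maillard~\cite{LM24} studied non-constant $\gs$, with $N=N(T)$ and $T$ diverging together, motivated by beam search on the continuous random energy model. This paper gives a simpler proof of their main theorem.

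\subsection{Statement of results}
\subsubsection*{Notation}
Let $L=\log N(T)$ and $v(1)=\int_0^1\gs(u)\,\dd u$. As in~\cite{LM24}, the initial configuration $\mu$ enters through
\[
Q_T(\mu):=\sup\big\{q\in\R\ \big|\ \exists\,\kappa\in[0,1]:\ \mu\big([q-\kappa\gs(0)L,\infty)\big)\geq N^\kappa\big\}.
\]
With $\Ai$ and $\Bi$ the Airy functions, set for $q>0$
\begin{equation}\label{eq:Psi}
\Psi(q):=\frac{q^{2/3}}{2^{1/3}}\sup\big\{\lambda\leq0\ \big|\ \Ai(\lambda)\Bi(\lambda+(2q)^{1/3})=\Ai(\lambda+(2q)^{1/3})\Bi(\lambda)\big\},
\end{equation}
together with $\Psi(-q):=q+\Psi(q)$ and $\Psi(0):=-\pi^2/2$. We write $x^+=\max(x,0)$, and $o_\bbP(h_T)$ for a random variable whose ratio to $h_T$ tends to $0$ in probability.

\begin{theorem}[Legrand and Maillard {\cite[Theorem 1.1]{LM24}}]\label{thm:LM}
Let $\gs$ be positive and $\cC^2$, and start the $N(T)$-BBM from arbitrary configurations $\mu_T$. As $T\to\infty$, the following hold.

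$(i)$ If $1\ll L\ll T^{1/3}$, then
\[
\max(\cX_T)=Q_T(\mu_T)+v(1)T\Big(1-\frac{\pi^2}{2L^2}\Big)+o_\bbP\Big(\frac T{L^2}\Big).
\]

$(ii)$ If $L\sim\alpha T^{1/3}$ with $\alpha\in(0,\infty)$, then
\[
\max(\cX_T)=Q_T(\mu_T)+v(1)T+T^{1/3}\int_0^1\frac{\gs(u)}{\alpha^2}\Psi\Big(-\alpha^3\frac{\gs'(u)}{\gs(u)}\Big)\dd u+o_\bbP(T^{1/3}).
\]

$(iii)$ If $T^{1/3}\ll L\ll T$ and $\gs$ changes monotonicity finitely many times, then
\[
\max(\cX_T)=Q_T(\mu_T)+v(1)T+L\int_0^1\gs'(u)^+\,\dd u+o_\bbP(L).
\]
\end{theorem}

We deduce this from one statement covering all regimes. Define
\[
m_T:=v(1)T+\frac T{L^2}\int_0^1\gs(u)\,\Psi\Big(-\frac{L^3}{T}\,\frac{\gs'(u)}{\gs(u)}\Big)\dd u .
\]

\begin{theorem}\label{thm:main}
Let $\gs$ be positive and $\cC^1$, and let $1\ll L\ll T$. Then, uniformly in the initial configuration $\mu$,
\[
\bbE_\mu\big|\max(\cX_T)-Q_T(\mu)-m_T\big|=o\Big(L+\frac T{L^2}\Big).
\]
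\end{theorem}

In particular, Theorem~\ref{thm:LM} holds for $\gs$ of class $\cC^1$, as was expected in~\cite{LM24}, and the monotonicity assumption in $(iii)$ can be dropped. The complementary results of~\cite{LM24}, such as the refinement for decreasing $\gs$ and the version with deterministic branching times, are not treated here.

\subsection*{Organization of the paper}
Section~\ref{sec:comments} discusses earlier work and outlines the argument. Section~\ref{sec:prelim} reduces both theorems to a lower and an upper bound. Section~\ref{sec:test} constructs the test functions, and Sections~\ref{sec:LB} and~\ref{sec:UB} prove the two bounds. The only outside tools are It\^o's formula and the elementary theory of the principal Sturm--Liouville eigenvalue.

\section{Comments}\label{sec:comments}

\subsection{Comparison with previous work}
The proof in~\cite{LM24} couples the $N$-BBM with branching Brownian motions killed at two barriers, and estimates first and second moments separately in each regime. Its upper bound needs a two-type process. Its sub-critical lower bound needs two block decompositions, depending on how fast $N$ grows. We use none of these steps, but the form of the answer and the velocities of our moving frames come from that paper.

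Several other ingredients have a history. The function $\Psi$ is due to Mallein~\cite{Mal15}, who also studied selection at the critical scale in~\cite{Mal17}. Airy eigenfunctions were used for time-inhomogeneous branching Brownian motion in~\cite{MZ16}. Sums over particles of an exponential times a sine are a standard tool for processes with absorption~\cite{Kes78,BBS13,Mai16}, and products over particles go back to McKean~\cite{McK75} and Neveu~\cite{Nev88}. Building sub- and supersolutions from the linearized equation is the rigorous form of the cutoff heuristic of~\cite{BD97}; see~\cite{MMQ11,BG11}. Barriers are moved at stopping times in~\cite{Mai16,Pai16}. Our upper bound is a differential version of a counting argument from~\cite{Pem09,BG10}: the population makes about $N$ attempts per unit time at an event of probability much less than $1/N$.

What appears to be new is to evaluate these functionals on the $N$-BBM itself, to pay for selection by convexity of the test function, and to handle arbitrarily long times by counting resets.

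\subsection{Overview of the proof}
We observe the particles in a moving frame, in units of $\gs(t/T)$. The test function $f$ vanishes on $(-\infty,0]$ and is quadratic just above $0$. It then follows an eigenfunction, of size roughly $e^y$, up to a height $\ell\approx L$.

For the upper bound, the frame is slightly too fast and $\ell$ is slightly larger than $L$. The sum of $f$ over the particles has a positive drift only from particles near $0$, and there are at most $N$ of these. When a particle comes close to $\ell$, we \emph{reset} the frame by moving it up by $O(L)$. Each reset lowers the sum by much more than $N$, so resets are rare.

For the lower bound, the frame is slightly too slow and $\ell$ is slightly smaller than $L$. We use the product of $1/(1+F)$ over the particles, where $F$ is a small multiple of $f$. Selection can only affect this product when many particles lie above $0$. Then either the product is already tiny, or many particles lie in the quadratic region, and their diffusion alone makes the drift negative. So the product is almost a supermartingale. We reset the frame downwards when no particle is left above $0$, and again resets are rare. This shows that the final configuration is high in the sense of $Q_T$. The same lemma, applied once more on a short final interval, transfers the bound to the maximum.

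\section{Preliminaries and main propositions}\label{sec:prelim}

\subsection{Notation and properties of $\Psi$}
From now on $\gs$ is positive and $\cC^1$, and $1\ll L\ll T$. Put
\[
\gs_t:=\gs(t/T),\qquad b_t:=\frac{\dd}{\dd t}\log\gs_t,\qquad \omega:=\frac1{L^2}+\frac LT .
\]
Then $\omega\to0$, and $T\omega$ is the error scale of Theorem~\ref{thm:main}.

We fix $\eps\in(0,\frac14]$ and take $T$ large. Constants $C$ depend only on $\gs$ and the law of $\xi$, and not on $\eps$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $T\to\infty$ with $\eps$ fixed. They are uniform in all other parameters, including the initial configuration. Note that $|b_t|\leq C/T=o(\omega)$.

For a configuration $\mu$ with atoms $x_1\geq x_2\geq\dots\geq x_n$, let
\[
H_t(\mu):=\max_{k\leq n}\,(x_k+\gs_t\log k).
\]
Then $Q_T(\mu)=H_0(\mu)$. Indeed, the condition defining $Q_T$ reads $q\leq x_k+\gs_0\log N^\kappa$ with $k=\lceil N^\kappa\rceil\leq n$, and for given $k$ the best choice is $N^\kappa=k$. Since $\sum_{k\le N}1/k\leq1+L$, we also have
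\begin{equation}\label{eq:harmonic}
\sum_{k\leq n}e^{x_k/\gs_t}\leq(1+L)\,e^{H_t(\mu)/\gs_t}.
\end{equation}

The following facts are known~\cite{Mal15}; we recall their short proof.

\begin{lemma}\label{lem:Psi}
For every $q\in\R$, the equation $\frac12g''(x)=(\Psi(q)+qx)g(x)$ has a solution which is positive on $(0,1)$ and vanishes at $0$ and $1$. The function $\Psi$ is $1$-Lipschitz, and $\Psi(-q)=q^++o(|q|)$ as $|q|\to\infty$.
\end{lemma}

\begin{proof}
The largest Dirichlet eigenvalue of $\frac12\partial_x^2-qx$ on $[0,1]$ has a positive eigenfunction, and equals
\begin{equation}\label{eq:Rayleigh}
-\inf\Big\{\int_0^1\big(\tfrac12g'^2+qxg^2\big)\dd x\ \Big|\ g\in H_0^1(0,1),\ \int_0^1g^2=1\Big\}.
\end{equation}
For $q>0$, all eigenvalues are negative. The solutions with eigenvalue $2^{-1/3}q^{2/3}\lambda$ are the linear combinations of $\Ai(\lambda+(2q)^{1/3}x)$ and $\Bi(\lambda+(2q)^{1/3}x)$, and the Dirichlet condition is the equation in~\eqref{eq:Psi}. So~\eqref{eq:Rayleigh} equals $\Psi(q)$ for $q>0$. It clearly does so for $q=0$, and the reflection $x\mapsto1-x$ covers $q<0$.

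The Lipschitz bound is immediate from~\eqref{eq:Rayleigh}. Testing with functions supported near $0$ gives $\Psi(q)=o(q)$ as $q\to+\infty$, and hence $\Psi(-q)=q+o(q)$.
\end{proof}

For $\ell>0$, define
\[
\lambda_t(\ell):=\ell^{-2}\Psi(\ell^3b_t),\qquad c_t(\ell):=1+\lambda_t(\ell)+\ell b_t=1+\ell^{-2}\Psi(-\ell^3b_t),
\]
so that $m_T=\int_0^T\gs_tc_t(L)\,\dd t$. As $\Psi$ is Lipschitz,
\begin{align}
|\lambda_t(\ell)|+L|b_t|&\leq C\eps^{-2}\omega&&\text{for }\eps L\leq\ell\leq2L,\label{eq:crude}\\
|c_t(\ell)-c_t(L)|&\leq C\eps\omega&&\text{for }|\ell-L|\leq2\eps L.\label{eq:cont}
\end{align}

\subsection{Main propositions and proof of the theorems}

\begin{proposition}\label{prop:LB}
For $T$ large and every $\mu$,
\[\bbE_\mu\big[(Q_T(\mu)+m_T-\max(\cX_T))^+\big]\leq C\eps T\omega.\]
\end{proposition}

\begin{proposition}\label{prop:UB}
For $T$ large and every $\mu$,
\[\bbE_\mu\big[(\max(\cX_T)-Q_T(\mu)-m_T)^+\big]\leq C\eps T\omega.\]
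\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:LM} and~\ref{thm:main} subject to these propositions]
Adding the two bounds and letting $\eps\to0$ gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:LM}, put $q=L^3/T$. In case $(i)$, we have $q\to0$ and $L=o(T/L^2)$. In case $(ii)$, we have $q\to\alpha^3$, $T/L^2\sim\alpha^{-2}T^{1/3}$ and $T\omega=O(T^{1/3})$. Both statements follow from the continuity of $\Psi$. In case $(iii)$, we have $q\to\infty$ and $T/L^2=L/q=o(L)$. By Lemma~\ref{lem:Psi}, $q^{-1}\gs\,\Psi(-q\gs'/\gs)$ converges boundedly to $(\gs')^+$, which gives the statement.
\end{proof}

\subsection{Moving frames}\label{sec:frame}
A frame is specified by a sign $\pm$ and two parameters
\[
\ell\in[\eps L,2L],\qquad\rho\in[0,\eps^{-3}L/T].
\]
The parameter $\rho$ is zero except in the last step of the lower bound. The origin $\gamma(t)$ of the frame moves with velocity
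\[
\gamma'(t)=\gs_t\big(1+\rho+\lambda_t(\ell)\pm\eps\omega\big),
\]
except at certain stopping times, called \emph{resets}, where it jumps. A particle $i$ at $X_i(t)$ has the coordinate $Y_i(t):=(X_i(t)-\gamma(t))/\gs_t$, and $Y_{\max}$ denotes the largest coordinate. Between branching events and resets,
\begin{equation}\label{eq:SDE}
\dd Y_i=\dd B_i-D(t,Y_i)\,\dd t,\qquad D(t,y):=1+\rho+\lambda_t(\ell)+b_ty\pm\eps\omega,
\end{equation}
where the $B_i$ are independent standard Brownian motions. By~\eqref{eq:crude}, $D(t,y)=1+o(1)+b_ty$.

The path $t\mapsto\max(\cX_t)$ is continuous. In both uses below, $\max(\cX_t)-\gamma(t)$ must change by at least $L\min\gs$ between consecutive resets. Hence there are almost surely finitely many resets.

We shall consider bounded functionals of the coordinates, built from $\cC^1$ functions with piecewise continuous second derivative. It\^o's formula applies to such functions. The \emph{drift} of a functional is the sum of the $\dd t$ term given by~\eqref{eq:SDE} and the rate of expected change due to branching and selection. It is defined for almost every $t$. Apart from jumps at resets and at finitely many deterministic times, the functional is the integral of its drift plus a martingale. The latter is a true martingale, because the Brownian integrands and the jumps will be bounded, and the total branching rate is at most $\beta N$.

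\section{The test functions}\label{sec:test}
Let
\[
\theta:=\beta/3\leq\tfrac16,\qquad \Lambda(y):=\min\{y,\ \ell+\theta(y-\ell)\}.
\]
Primes on test functions denote derivatives in $y$.

\begin{proposition}\label{prop:test}
Fix a frame. For $T$ large there are $\cC^1$ functions $f_t:\R\to[0,\infty)$ and numbers $a_t=e^{o(L)}$ and $z_t\in[\ell-3,\ell+1]$, for $t\in[0,T]$, with the following properties.
\begin{enumerate}
\item[(a)] $f_t(y)=a_t(y^+)^2$ for $y\leq\frac14$. Moreover, $\theta\leq f_t'/f_t\leq8$ on $[\frac14,z_t]$ and $f_t'/f_t=\theta$ on $[z_t,\infty)$.
\item[(b)] $\log f_t(y)=\Lambda(y)+o(L)$, uniformly in $y\geq\frac14$. In particular, $f_t(y)\leq e^{y+o(L)}$ for all $y\in\R$.
\item[(c)] On $[\frac14,z_t]$, the function $f_t$ is smooth and
\[
\pm\Big(\tfrac12f_t''-D(t,\cdot)f_t'+(\tfrac12+\rho)f_t\Big)\leq-\tfrac13\eps\theta\omega\,f_t .
\]
\item[(d)] $t\mapsto f_t$ is a right-continuous step function with finitely many steps. It is non-increasing for the sign $+$ and non-decreasing for the sign $-$.
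\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: frozen coefficients.} Let $\hat b$ be one of the values of $b_t$, and put
\[
\hat\lambda:=\ell^{-2}\Psi(\ell^3\hat b),\qquad \hat D(y):=1+\rho+\hat\lambda+\hat by .
\]
Then $\hat D=1+O(\omega)$ on $[0,\ell]$. By Lemma~\ref{lem:Psi} and scaling, there is a function $g$, positive on $(0,\ell)$ and zero at both ends, with $\frac12g''=(\hat\lambda+\hat by)g$. Its logarithmic derivative $r:=g'/g$ satisfies
\[
r'+r^2=2(\hat\lambda+\hat by),\qquad r(0+)=+\infty,\qquad r(\ell-)=-\infty .
\]
Choose $s>0$ with $s=o(1)$ and $|r'+r^2|\leq s^2$. We claim that
\begin{equation}\label{eq:Riccati}
-s-\frac1{\ell-y}\leq r(y)\leq s+\frac1y,\qquad 0<y<\ell .
\end{equation}
For $x\in(0,\ell)$, the function $R(y)=s+1/(y-x)$ exceeds $r$ just to the right of $x$, and satisfies $R'+R^2>s^2$. At a first point where $R=r$ we would have $R'>r'$, which is impossible. Letting $x\to0$ gives the upper bound. The lower bound follows by considering $g(\ell-y)$.

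Now let $u(y):=g(y)\exp\big(\int_0^y\hat D\big)$ and $p:=u'/u=\hat D+r$. Using $r'+r^2=2(\hat D-1-\rho)$, we find
\[
\frac{u''}u=p'+p^2=\hat b+(r'+r^2)+2\hat Dp-\hat D^2=2\hat Dp-(1+2\rho)+\hat b-(\hat D-1)^2 .
\]
Both $\hat b$ and $(\hat D-1)^2$ are $o(\omega)$, so
\begin{equation}\label{eq:u}
\tfrac12u''+(\tfrac12+\rho)u=\hat Du'+o(\omega)\,u\qquad\text{on }(0,\ell).
\end{equation}

\emph{Step 2: gluing.} Let $y_2$ be the first point where $p=\theta$, and $y_1$ the last point before $y_2$ where $p=8$. Then $\theta\leq p\leq8$ on $[y_1,y_2]$. By~\eqref{eq:Riccati}, $y_1\leq1$ and $y_2\geq\ell-2$. Moreover,
\begin{equation}\label{eq:intp}
\int_{y_1}^{y_2}|p-1|\leq\int_0^\ell\min\Big\{7,\ o(1)+\frac1y+\frac1{\ell-y}\Big\}\dd y=o(L).
\end{equation}
Put $\delta:=y_1-\frac14$ and $z:=y_2-\delta\in[\ell-3,\ell+1]$, and define
\[
f(y):=\begin{cases}
(y^+)^2,&y\leq\frac14,\\
u(y+\delta)/(16\,u(y_1)),&\frac14\leq y\leq z,\\
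f(z)\,e^{\theta(y-z)},&y\geq z.
\end{cases}
\]
The logarithmic derivatives match at $\frac14$ and at $z$, so $f$ is $\cC^1$. It satisfies (a) by construction, and (b) by~\eqref{eq:intp}. Since $\hat D(y+\delta)=\hat D(y)+o(\omega)$ and $f\leq f'/\theta$ on $[\frac14,z]$, equation~\eqref{eq:u} gives
\begin{equation}\label{eq:f}
\tfrac12f''+(\tfrac12+\rho)f=\big(\hat D+o(\omega)\big)f'\qquad\text{on }[\tfrac14,z].
\end{equation}

\emph{Step 3: dependence on time.} The function $\gs'/\gs$ is uniformly continuous. So we may cut $[0,T]$ into $n$ equal intervals, with $n$ independent of $T$, on each of which $b_t$ varies by at most $\eps/(10T)$. Let $f^{(j)}$ be the function of Step 2, with $\hat b$ a value of $b_t$ on the $j$-th interval. For $t$ in that interval and $0\leq y\leq\ell+1$, the Lipschitz property of $\Psi$ gives
\[
\big|D(t,y)-\hat D(y)\mp\eps\omega\big|\leq(2\ell+1)\,|b_t-\hat b|\leq\tfrac12\eps\omega .
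\]
Together with~\eqref{eq:f} and $f'\geq\theta f$, this proves (c) for $f^{(j)}$.

The functions $f^{(j)}$ coincide on $(-\infty,\frac14]$. By (b), there is therefore $\Delta=o(L)$ with $f^{(i)}\leq e^\Delta f^{(j)}$ for all $i,j$. Set $f_t:=e^{\mp j\Delta}f^{(j)}$ on the $j$-th interval. This gives (d), and preserves (a)--(c) because $n\Delta=o(L)$.
\end{proof}

\section{Lower bound on the maximum}\label{sec:LB}
We work on a time interval $[t_0,t_1]\subset[0,T]$, in a frame with sign $-$ and parameters $\ell,\rho$. Suppose given an affine function
\begin{equation}\label{eq:A}
A:[t_0,t_1]\to[\ell+\eps L,(1-\eps)L]\quad\text{with slope }-\rho .
\end{equation}
Define
\[
F_t:=e^{-A(t)}f_t,\qquad V_t:=\prod_i\frac1{1+F_t(Y_i(t))}\in(0,1],
\]
where the product runs over the living particles. For $y\leq\frac14$ we have $F_t(y)=a(y^+)^2$, with $a:=e^{-A(t)}a_t$. By Proposition~\ref{prop:test} and~\eqref{eq:A}, for $T$ large,
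\begin{equation}\label{eq:F}
N^{-1+\eps/2}\leq a\leq N^{-\eps/2},\qquad F_t(z_t)\leq N^{-\eps/2},\qquad F_t(y)\geq e^{\theta y-L}\ \text{ for }y\geq\tfrac14 .
\end{equation}

\subsection{The drift of the product}

\begin{lemma}\label{lem:drift}
For $T$ large, the drift of $V$ is at most $L/N$.
\end{lemma}

\begin{proof}
We drop $t$ from the notation, and put
\[
\varphi_i:=\log(1+F(Y_i)),\qquad w_i:=\frac{F(Y_i)}{1+F(Y_i)}\leq\min(1,\varphi_i),\qquad S:=\sum_i\varphi_i=-\log V .
\]

\emph{Motion.} By~\eqref{eq:SDE}, the motion of the particles contributes $V\sum_iE_i$ to the drift, where
\[
E_i:=\Big[-\frac{\rho F+\frac12F''-DF'}{1+F}+\frac{F'^2}{(1+F)^2}\Big](Y_i).
\]
We have $E_i=0$ if $Y_i<0$. The other particles are of three kinds.
\begin{itemize}
\item \emph{Low particles}, with $0<Y_i<\frac14$. Here $\frac12F''-DF'=a(1-2DY_i)\geq a(\frac12-o(1))$. Also $F'\leq a/2$ and $a\to0$. Hence $E_i\leq-a/3$.
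\item \emph{Middle particles}, with $\frac14<Y_i<z$. Here $w_i\leq N^{-\eps/2}$ by~\eqref{eq:F}, and Proposition~\ref{prop:test}(a),(c) give
\begin{equation}\label{eq:middle}
E_i\leq w_i\big(\tfrac12-\tfrac13\eps\theta\omega+64w_i\big)\leq\varphi_i .
\end{equation}
\item \emph{High particles}, with $Y_i>z$. Here $F'=\theta F$, so $E_i\leq\theta w_i(D+1)$. By~\eqref{eq:F} we have $Y_i\leq(\varphi_i+L)/\theta$, so $D\leq1+o(1)+C\varphi_i/T$. It follows that $E_i\leq\theta w_i(3+\varphi_i)\leq\varphi_i$ in all cases, and that
\begin{equation}\label{eq:high}
E_i\leq3\theta w_i=\beta w_i\qquad\text{if }\varphi_i\leq L .
\end{equation}
\end{itemize}

\emph{Branching and selection.} The function $F$ is non-decreasing. Therefore, among all sets of at most $N$ particles available after a branching event, selection keeps one that minimizes the product. One such set reproduces the configuration before the event, so a branching event never increases $V$. If $n$ denotes the number of low particles, the drift is thus at most
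\[
V\big(S-an/3\big).
\]
If $S\geq L$, this is at most $Se^{-S}\leq L/N$. If $S<L$ and $n\geq N/4$, it is negative, since $an\geq N^{\eps/2}/4$.

It remains to treat the case $S<L$ and $n<N/4$. A particle above $\frac14$ has $\varphi_i\geq\log(1+a/16)\geq a/32$, so there are at most $32L/a\leq N/4$ such particles. Thus fewer than $N/2$ particles lie above $0$. When one of them, say $i$, branches, there is room to keep all of them together with
\[
K:=\min\{\xi-1,\lfloor N/2\rfloor\}\geq1
\]
additional particles at $Y_i$. So $V$ is multiplied by at most $(1-w_i)^K$, and the drift is at most
\[
V\sum_i\Big(E_i-\beta\,\bbE\big[1-(1-w_i)^K\big]\Big),
\]
where the expectation is over $K$ only. We check that no term is positive. This is clear for low particles and for those below $0$. For high particles it follows from~\eqref{eq:high} and $K\geq1$.

For middle particles, we use $1-(1-w)^K\geq Kw-K^2w^2$. Since $\bbE[\xi^2]<\infty$, we have $\beta\bbE[K]\geq\frac12-C/N$ and $\bbE[K^2]\leq C$. By~\eqref{eq:middle}, the term is at most
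\[
w_i\big(-\tfrac13\eps\theta\omega+CN^{-\eps/2}\big).
\]
This is negative for $T$ large, because $\omega\geq(\log N)^{-2}$.
\end{proof}

\subsection{Counting resets}

\begin{lemma}\label{lem:step}
Let $A$ satisfy~\eqref{eq:A}. Start the $N$-BBM at time $t_0$ from a configuration whose $k$-th highest particle is at $x_k$, and assume that
\begin{equation}\label{eq:k}
y_0:=A(t_0)-\log k\in[-\eps L,\ell+\eps L].
\end{equation}
Put
\[
Z:=x_k+\gs_{t_0}\log k+\int_{t_0}^{t_1}\gs_t\big(1+\lambda_t(\ell)+b_tA(t)\big)\dd t .
\]
Then for $T$ large,
\begin{align}
\bbE\big[(Z-H_{t_1}(\cX_{t_1}))^+\big]&\leq C\eps T\omega,\label{eq:stepH}\\
\bbE\big[(Z-\gs_{t_1}A(t_1)-\max(\cX_{t_1}))^+\big]&\leq C\eps T\omega.\label{eq:stepmax}
\end{align}
\end{lemma}

\begin{proof}
Let $M:=2/\theta$. Choose $\gamma(t_0)$ so that $x_k$ has the coordinate $y_*:=y_0+M\eps L$. By~\eqref{eq:k}, we have $y_*\geq\frac14$ and
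\[
\ell+\theta(y_*-\ell)=(1-\theta)\ell+\theta y_0+2\eps L\geq y_0+\eps L .
\]
Thus $\Lambda(y_*)\geq y_0+\eps L$, and Proposition~\ref{prop:test}(b) gives $kF_{t_0}(y_*)\geq N^{\eps/2}$. Therefore
\[
V_{t_0}\leq(1+F_{t_0}(y_*))^{-k}\leq N^{-\eps/2}.
\]

Each time $Y_{\max}$ hits $0$, we reset the frame by lowering $\gamma$ by $\gs_tML$. Just before the reset, $V=1$. Just after it, $Y_{\max}=ML$, and $F_t(ML)\geq N$ by~\eqref{eq:F}, so $V\leq\frac12$. At the steps of $f_t$, the product does not increase, by Proposition~\ref{prop:test}(d). If $J$ is the number of resets, Lemma~\ref{lem:drift} therefore gives
\[
\bbE[V_{t_1}]+\tfrac12\bbE[J]\leq N^{-\eps/2}+TL/N .
\]
If $V_{t_1}>\frac12$, we lower $\gamma$ once more by $\gs_{t_1}ML$ at time $t_1$. After this, $V_{t_1}\leq\frac12$ in all cases. By Markov's inequality, the total number $J'$ of resets satisfies
\begin{equation}\label{eq:J}
L\,\bbE[J']\leq2LN^{-\eps/2}+2TL^2/N=o(T\omega).
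\end{equation}

Now let $\Gamma(t):=\gamma(t)+\gs_tA(t)$. Then $\Gamma(t_0)=x_k+\gs_{t_0}(\log k-M\eps L)$. Between resets, the two terms in $\rho$ cancel and $\Gamma'(t)=\gs_t(1+\lambda_t(\ell)+b_tA(t)-\eps\omega)$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(t_1)\geq Z-C\eps T\omega-CLJ' .
\end{equation}
Since $V_{t_1}<1$, some particle lies above $\gamma(t_1)=\Gamma(t_1)-\gs_{t_1}A(t_1)$. With~\eqref{eq:J} and~\eqref{eq:Gamma}, this proves~\eqref{eq:stepmax}.

Finally, $V_{t_1}\leq\frac12$, Proposition~\ref{prop:test}(b) and~\eqref{eq:harmonic} give
\[
\log2\leq\sum_iF_{t_1}(Y_i)\leq e^{o(L)}\sum_ie^{(X_i-\Gamma(t_1))/\gs_{t_1}}\leq e^{o(L)}\,e^{(H_{t_1}(\cX_{t_1})-\Gamma(t_1))/\gs_{t_1}} .
\]
So $H_{t_1}(\cX_{t_1})\geq\Gamma(t_1)-o(L)$, and~\eqref{eq:stepH} follows in the same way.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:LB}}
Let $\tau:=(1-\eps^3)T$. We first apply Lemma~\ref{lem:step} on $[0,\tau]$, with
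\[
\ell=(1-2\eps)L,\qquad \rho=0,\qquad A\equiv(1-\eps)L,
\]
and with $k$ attaining the maximum in $H_0(\mu)=Q_T(\mu)$. Condition~\eqref{eq:k} holds because $0\leq\log k\leq L$. By~\eqref{eq:cont},
\[
1+\lambda_t(\ell)+b_tA=c_t(\ell)+\eps Lb_t\geq c_t(L)-C\eps\omega .
\]
So~\eqref{eq:stepH} gives
\begin{equation}\label{eq:first}
\bbE_\mu\Big[\Big(Q_T(\mu)+\int_0^\tau\gs_tc_t(L)\,\dd t-H_\tau(\cX_\tau)\Big)^+\Big]\leq C\eps T\omega .
\end{equation}

Next we condition on the process up to time $\tau$, and apply the lemma on $[\tau,T]$. Take $\ell=\eps L$, and let $k$ attain the maximum in $H_\tau(\cX_\tau)$. Let $A(\tau)$ be the point of $[2\eps L,(1-\eps)L]$ nearest to $\log k$, and let $A(T)=2\eps L$. Then $0\leq\rho\leq\eps^{-3}L/T$, and~\eqref{eq:A} and~\eqref{eq:k} hold.

By~\eqref{eq:crude}, the integrand in $Z$ differs from $\gs_tc_t(L)$ by at most $C\eps^{-2}\omega$, on an interval of length $\eps^3T$. Also $\gs_TA(T)\leq C\eps T\omega$. So~\eqref{eq:stepmax} gives
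\[
\bbE_\mu\Big[\Big(H_\tau(\cX_\tau)+\int_\tau^T\gs_tc_t(L)\,\dd t-\max(\cX_T)\Big)^+\Big]\leq C\eps T\omega .
\]
Adding this to~\eqref{eq:first} proves the proposition.\qed

\section{Upper bound on the maximum}\label{sec:UB}

\begin{proof}[Proof of Proposition~\ref{prop:UB}]
Use the frame with sign $+$ and
\[
\ell=(1+2\eps)L,\qquad\rho=0,\qquad\gamma(0)=Q_T(\mu)-\gs_0L .
\]
Initially $Y_{\max}\leq L$. Let $h:=(1+\eps)L$, which is less than $\ell-3$ for $T$ large. Each time $Y_{\max}$ hits $h$, we reset the frame by raising $\gamma$ by $\gs_th$. Let $J$ be the number of resets, and put
\[
W_t:=\sum_if_t(Y_i(t)).
\]
By Proposition~\ref{prop:test}(b) and~\eqref{eq:harmonic}, $W_0\leq N^{1+o(1)}$. At a reset, $W$ falls from at least $f_t(h)=N^{1+\eps+o(1)}$ to $0$. At the steps of $f_t$, it does not increase.

Selection can only decrease $W$, and $\beta\bbE[\xi-1]=\frac12$. So the drift of $W$ is at most
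\[
\sum_i\big(\tfrac12f_t''-Df_t'+\tfrac12f_t\big)(Y_i).
\]
A particle below $0$ contributes nothing. A particle in $(\frac14,h]$ contributes a negative amount, by Proposition~\ref{prop:test}(c). A particle at $y\in(0,\frac14)$ contributes $a_t(1-2Dy+\frac12y^2)\leq2a_t=e^{o(L)}$. There are at most $N$ particles, so the drift is at most $N^{1+o(1)}$. Consequently,
\[
0\leq\bbE_\mu[W_T]\leq(1+T)N^{1+o(1)}-N^{1+\eps+o(1)}\,\bbE_\mu[J].
\]
It follows that $L\,\bbE_\mu[J]\leq(1+T)N^{-\eps+o(1)}=o(T/L^2)$.

At time $T$ we have $Y_{\max}\leq\ell$. Using $\gs_T=\gs_0+\int_0^T\gs_tb_t\,\dd t$ and then~\eqref{eq:cont}, we obtain
\begin{align*}
\max(\cX_T)\leq\gamma(T)+\gs_T\ell
&\leq Q_T(\mu)+2\eps\gs_0L+\int_0^T\gs_t\big(c_t(\ell)+\eps\omega\big)\dd t+CLJ\\
&\leq Q_T(\mu)+m_T+C\eps T\omega+CLJ .
\end{align*}
Taking the expectation of the positive part of $\max(\cX_T)-Q_T(\mu)-m_T$ completes the proof.
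\end{proof}

\end{document}
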